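\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}

\title{An Elementary Proof of Tail Bounds for Canonical $U$-Statistics with Unbounded Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{CK25} obtained moment and tail bounds for second-order canonical $U$-statistics whose kernels have sub-Weibull envelopes. We give a short, self-contained proof of their main theorem from the inequalities of Jensen, H\"older and Minkowski. There is no truncation, and Talagrand's inequality for empirical processes is replaced by the expansion of a squared Hilbert norm. The resulting bound is also sharper. It is symmetric in the two arguments of the kernel, has fewer logarithmic factors, and contains the exponential inequality of Gin\'e, Lata{\l}a and Zinn for bounded kernels.
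\end{abstract}

\section{Introduction and Motivation}\label{sec:intro}

Let $Z_1,\ldots,Z_n$, $n\ge2$, be independent random variables in a measurable space, with possibly different laws. This paper concerns the moments and tails of
\[
U_n:=\sum_{1\le i\ne j\le n}f_{i,j}(Z_i,Z_j),
\]
where the kernels $f_{i,j}$ are real-valued and measurable. Quadratic forms in independent variables are one example. Another is the smoothing statistic with summands $Y_iK((X_i-X_j)/h)Y_j$. There the summands are unbounded, and their variance is small when the bandwidth $h$ is small. Theorem~1 of \citet{CK25} accounts for both features, and our purpose is to prove it by elementary means.

\paragraph{Degenerate kernels and the main difficulty.} The kernels are \emph{degenerate}, or \emph{canonical}, if
\[
\E[f_{i,j}(Z_i,Z_j)\mid Z_i]=\E[f_{i,j}(Z_i,Z_j)\mid Z_j]=0\qquad(i\ne j).
\]
After decoupling and conditioning, $U_n$ then becomes a sum of independent centered variables. The conditional standard deviation of this sum is the norm of a sum $S$ of independent vectors in an $L^2$ space. The hard step is to bound the $L^p$ norm of $|S|$ in such a way that $\sqrt p$ multiplies the operator norm of the kernel, and not its Hilbert--Schmidt norm.

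The usual method views $|S|$ as the supremum of an empirical process. We use instead that the off-diagonal part of $|S|^2$ is itself a degenerate $U$-statistic, with decoupled version $\langle S,S'\rangle$. Given $S'$, this is a sum of independent \emph{real} variables. So an inequality for real sums is all that the proof needs.

\subsection{Related Literature}\label{subsec:lit}

For bounded kernels, \citet{AG93} proved a Bernstein-type inequality, and \citet[Theorems 3.2 and 3.3]{GLZ00} found the form with four tail regimes. The main ingredient in the latter work is the concentration inequality of \citet{Tal96}. Concentration of empirical processes also underlies the version with explicit constants of \citet{HRB03} and the extension to higher orders of \citet{Ada06}.

The closest work is \citet{CK25}, who adapt the scheme of \citet{GLZ00} to sub-Weibull kernels. They quote a decoupling theorem, truncate the inner sums, and apply Theorem~3.4 of \citet{KC22} twice. For the conditional variance they apply Theorem~B.1 of the same paper, a Talagrand-type inequality for unbounded empirical processes. We keep the outline of decoupling and then conditioning, but use none of these results.

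Our three lemmas are proved in full, and they draw on known ideas. Lemma~\ref{lem:dec} is the classical decoupling by a random partition; see \citet{BT87} and \citet[Chapter 3]{dlPG99}. Lemma~\ref{lem:hilbert} compares strong and weak moments, a subject discussed in \citet{LS18}. Its proof expands a square, decouples, and solves a quadratic inequality, a device used by \citet[Section 3]{KMR14} for suprema of sub-Gaussian chaoses. Lemma~\ref{lem:real} is a version, for integer exponents, of the upper moment bounds of \citet{Lat97}. The interpolation~\eqref{eq:interp} plays the role of inequality (2.6) of \citet{GLZ00}. What we add is that Lemma~\ref{lem:hilbert} can replace Talagrand's inequality here, and that Lemma~\ref{lem:real}, being stated in $L^k$ norms with $k\le p$, can be iterated without truncation.

\paragraph{Organization.} Section~\ref{sec:main} states the main theorem, the three lemmas, and a consequence for structured kernels. All proofs are in Appendix~\ref{app:proofs}. The separate results of \citet{CK25} on $U$-processes are not treated.

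\section[Tail Bounds for Degenerate U-Statistics]{Tail Bounds for Degenerate $U$-Statistics}\label{sec:main}

For a real random variable $W$ and $\alpha>0$, write $\|W\|_p:=(\E|W|^p)^{1/p}$ and
\[
\|W\|_{\psi_\alpha}:=\inf\{c>0:\ \E\exp(|W/c|^\alpha)\le2\}.
\]
Primes denote independent copies. The letter $\fC$ stands for a constant that depends only on its subscripts and may change from line to line. Fix $\alpha,\beta>0$, and put $\alpha^*:=\min\{\alpha,1\}$ and $\beta^*:=\min\{\beta,1\}$. The hypothesis is that of \citet{CK25}.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} There are functions $F_i,G_j\ge0$ with $\|F_i(Z_i)\|_{\psi_\alpha}\le K_F$ and $\|G_j(Z_j)\|_{\psi_\beta}\le K_G$ such that $|f_{i,j}(Z_i,Z_j)|\le F_i(Z_i)G_j(Z_j)$ almost surely for all $i\ne j$.
\end{enumerate}
Set $f_{i,i}:=0$, let $\cU_n:=\sum_{i,j}f_{i,j}(Z_i,Z_j')$ be the decoupled statistic, and define
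\begin{align*}
\Lambda_{1/2}&:=\Big(\sum_{i,j}\E f_{i,j}^2(Z_i,Z_j')\Big)^{1/2},\\
\Lambda_1&:=\sup\Big\{\sum_{i,j}\E[u_i(Z_i)f_{i,j}(Z_i,Z_j')v_j(Z_j')]:\ \sum_i\E u_i^2(Z_i)\le1,\ \sum_j\E v_j^2(Z_j')\le1\Big\},\\
\Lambda_\alpha&:=\max_i\Big\|\Big(\sum_j\E[f_{i,j}^2(Z_i,Z_j')\mid Z_i]\Big)^{1/2}\Big\|_{\psi_\alpha},\\
\Lambda_\beta&:=\max_j\Big\|\Big(\sum_i\E[f_{i,j}^2(Z_i,Z_j')\mid Z_j']\Big)^{1/2}\Big\|_{\psi_\beta}.
\end{align*}
These agree with the quantities in \citet{CK25}, because $\|W^2\|_{\psi_{\alpha/2}}=\|W\|_{\psi_\alpha}^2$. Finally, let
\[
a_p:=p(\log n)^{1/\alpha}+p^{1/\alpha},\qquad b_p:=p(\log n)^{1/\beta}+p^{1/\beta}.
\]

\begin{thm}\label{thm:main}
Suppose that the kernels are degenerate and satisfy~\ref{A1}. For every $p\ge1$ we have $\|U_n\|_p\le4\|\cU_n\|_p\le\mathcal T(p)$, where
\begin{equation}\label{eq:main}
\mathcal T(p):=\fC\sqrt p\,\Lambda_{1/2}+\fC p\,\Lambda_1+\fC_\alpha\sqrt p\,a_p\Lambda_\alpha+\fC_\beta\sqrt p\,b_p\Lambda_\beta+\fC_{\alpha,\beta}\,a_pb_pK_FK_G.
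\end{equation}
For every $\delta\in(0,1)$, the bound $|U_n|\le e\,\mathcal T(\log(e/\delta))$ holds with probability at least $1-\delta$.
\end{thm}

The proof occupies Appendices~\ref{app:main} and~\ref{app:lemmas}.

\begin{rem}[Comparison with previous results]
Since $\log n\ge\log2$, we have $a_p\le\fC_\alpha p^{1/\alpha^*}(\log n)^{1/\alpha}$, and likewise for $b_p$. Hence Theorem~\ref{thm:main} implies Theorem~1 of \citet{CK25}, namely
\begin{equation}\label{eq:CK}
\begin{split}
\|U_n\|_p&\le\fC p^{1/2}\Lambda_{1/2}+\fC p\Lambda_1+\fC_\beta p^{1/2+1/\beta^*}(\log n)^{1/\beta}\Lambda_\beta\\
&\quad+\fC_\alpha p^{1/2+1/\alpha^*}(\log n)^{1/2+1/\alpha}\Lambda_\alpha\\
&\quad+\fC_{\alpha,\beta}\,p^{1/\alpha^*+1/\beta^*}(\log n)^{1/\alpha+1/\beta+1/\beta^*}K_FK_G.
\end{split}
\end{equation}
It improves the last two terms by the factors $(\log n)^{1/2}$ and $(\log n)^{1/\beta^*}$.

The functions $G_j$ enter our proof only through $\|f_{i,j}(z,Z_j)\|_{\psi_\beta}\le K_GF_i(z)$, so the weaker assumption (A1$'$) of that paper is covered too. The proof also allows $\alpha=\beta=\infty$, with $\|\cdot\|_{\psi_\infty}$ read as the essential supremum. Then $a_p=b_p=p+1$, and we recover the four regimes of \citet[Theorem 3.3]{GLZ00} with no logarithmic loss.
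\end{rem}

\begin{rem}[Two misprints]
The statement printed in \citet{CK25} differs in two places from what their proof gives, and we follow the proof.

First, the fourth term of~\eqref{eq:CK} is printed with $\Lambda_\beta$. To see that $\Lambda_\alpha$ is needed, take $U_n=Z_1\sum_{j\ge2}Z_j$, where $Z_1$ is Laplace and the other $Z_j$ are Rademacher, with $\alpha=1$ and $\beta=2$. As $n\to\infty$, the limit of $\|U_n\|_p/\sqrt n$ has order $p^{3/2}$, whereas the printed bound would make it $O(p)$.

Second, the tail bound is printed with $p$ replaced by $\log(1/\delta)$ for all $\delta$. For $\delta\le1/2$ this follows from Theorem~\ref{thm:main}, since then $\log(e/\delta)\le3\log(1/\delta)$. It cannot hold as $\delta\uparrow1$, as a product of two Rademacher variables shows.
\end{rem}

We now state the three lemmas. The first is applied twice: to $U_n$, and in the proof of the second.

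\begin{lem}[Decoupling]\label{lem:dec}
Let $p\ge1$. Suppose that for all $i,j$, including $i=j$, the variable $\kappa_{i,j}(Z_i,Z_j')$ is in $L^p$ and has conditional mean zero given either argument. Then
\[
\Big\|\sum_{i\ne j}\kappa_{i,j}(Z_i,Z_j)\Big\|_p\le4\Big\|\sum_{i,j}\kappa_{i,j}(Z_i,Z_j')\Big\|_p.
\]
\end{lem}

\begin{lem}[Sums in a Hilbert space]\label{lem:hilbert}
Let $p\ge2$, and let $V_1,\ldots,V_n$ be independent centered vectors with finite $p$-th moments in a real separable Hilbert space $\HH$. Then $S:=\sum_jV_j$ satisfies
\[
\big\|\,|S|_\HH\big\|_p\le\Big\|\Big(\sum_j|V_j|_\HH^2\Big)^{1/2}\Big\|_p+4\sup_{|u|_\HH\le1}\|\langle u,S\rangle\|_p.
\]
\end{lem}

The third lemma bounds both terms on the right. Let $\mu$ be the sum of the laws of $Z_1,\ldots,Z_n$, and denote the norm of $L^k(\mu)$ by
\[
|g|_k:=\Big(\sum_i\E|g(Z_i)|^k\Big)^{1/k}.
\]

\begin{lem}[Real sums]\label{lem:real}
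Let $2\le r\le p$ be integers, with $p$ even. For $g\in L^p(\mu)$ put
\begin{equation}\label{eq:N}
N(g):=\max\Big\{p\,|g|_r,\ \max_{r<k\le p}\frac pk\,|g|_k\Big\},
\end{equation}
where $k$ is an integer and the inner maximum is omitted if $r=p$. Then
\begin{align}
\Big\|\sum_ig(Z_i)\Big\|_p&\le\fC\big(\sqrt p\,|g|_2+N(g)\big)\qquad\text{if $\E g(Z_i)=0$ for all $i$},\label{eq:sum}\\
\Big\|\Big(\sum_ig^2(Z_i)\Big)^{1/2}\Big\|_p&\le\fC\big(|g|_2+N(g)\big).\label{eq:square}
\end{align}
\end{lem}

Because the extra logarithms are gone, the second $U$-statistic bound of \citet{CK25}, which has a separate proof there, becomes a consequence of the first. Let $Z_i=(X_i,Y_i)$ and consider the kernels
\[
f_{i,j}(Z_i,Z_j)=\phi(Z_i)\,w_{i,j}(X_i,X_j)\,\psi(Z_j),
\]
which need not be degenerate. Let $U_n^D$ be the sum over $i\ne j$ of their degenerate parts
\[
f_{i,j}^D:=f_{i,j}-\E[f_{i,j}\mid Z_i]-\E[f_{i,j}\mid Z_j]+\E f_{i,j}.
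\]
The hypotheses are now the following.
\begin{enumerate}[label=(\textbf{B\arabic*})]
\item\label{B1} For each $i$, almost surely, $\E[\exp(|\phi(Z_i)/C_\phi|^\alpha)\mid X_i]\le2$ and $\E[\exp(|\psi(Z_i)/C_\psi|^\beta)\mid X_i]\le2$.
\item\label{B2} For all $i\ne j$, $|w_{i,j}|\le B_w$.
\end{enumerate}
Write $\sigma_{i,\phi}^2(X_i):=\E[\phi^2(Z_i)\mid X_i]$, and define $\sigma_{j,\psi}$ in the same way. Let $\bar\Lambda_{1/2}$ and $\bar\Lambda_1$ be the values of $\Lambda_{1/2}$ and $\Lambda_1$ for the variables $X_i$ and the kernels $\sigma_{i,\phi}(x)w_{i,j}(x,x')\sigma_{j,\psi}(x')$. Put
\begin{align*}
\Lambda_{3/2}^{(\alpha)}&:=C_\phi(\log n)^{1/\alpha}\sup_{x,i}\Big(\sum_{j\ne i}\E[w_{i,j}^2(x,X_j)\sigma_{j,\psi}^2(X_j)]\Big)^{1/2},\\
\Lambda_{3/2}^{(\beta)}&:=C_\psi(\log n)^{1/\beta}\sup_{x,j}\Big(\sum_{i\ne j}\E[w_{i,j}^2(X_i,x)\sigma_{i,\phi}^2(X_i)]\Big)^{1/2},\\
\Lambda_2&:=C_\phi C_\psi B_w(\log n)^{1/\alpha+1/\beta}.
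\end{align*}

\begin{thm}\label{thm:structured}
If~\ref{B1} and~\ref{B2} hold, then for every $p\ge1$,
\[
\|U_n^D\|_p\le\fC_{\alpha,\beta}\Big[p^{1/2}\bar\Lambda_{1/2}+p\bar\Lambda_1+p^{1/2+1/\alpha^*}\Lambda_{3/2}^{(\alpha)}+p^{1/2+1/\beta^*}\Lambda_{3/2}^{(\beta)}+p^{1/\alpha^*+1/\beta^*}\Lambda_2\Big].
\]
\end{thm}

This is deduced in Appendix~\ref{app:structured}. Theorem~2 of \citet{CK25} has these five terms and two more, which carry additional factors $\sqrt{\log n}$ and $\log n$. Their Remark~2.1 anticipated that those factors could be removed.

\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\renewcommand{\theHequation}{E.\arabic{equation}}

\bigskip
\begin{center}
\Large\bf Appendix
\end{center}

\section{Proofs of Results in Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

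Lemma~\ref{lem:dec} gives $\|U_n\|_p\le4\|\cU_n\|_p$. The tail bound follows from the moment bound and Markov's inequality, $\mathbb P(|U_n|>e\|U_n\|_p)\le e^{-p}$. It remains to bound $\|\cU_n\|_p$. Rounding $p$ up to an even integer at most doubles it, so assume that $p$ is even. Let $\ell:=\lceil2\log n\rceil$, so that $2\le\ell\le4\log n$. Let $N$ be given by~\eqref{eq:N} with $r:=\min\{p,\ell\}$. It is a norm, and it is monotone in $|g|$.

Replacing $Z_i$ by $(i,Z_i)$, we may drop the indices and write $f$ for $f_{i,j}$ and $F$ for $F_i$. Define
\[
s(x):=|f(x,\cdot)|_2,\qquad t(y):=|f(\cdot,y)|_2,\qquad R(x):=N(f(x,\cdot)).
\]
Then $|s|_2=|t|_2=\Lambda_{1/2}$, $\max_i\|s(Z_i)\|_{\psi_\alpha}=\Lambda_\alpha$ and $\max_j\|t(Z_j)\|_{\psi_\beta}=\Lambda_\beta$. All moments below are finite by~\ref{A1}, and pointwise statements hold $\mu$-almost everywhere.

Consider the random function $h:=\sum_jf(\cdot,Z_j')$. Given $Z'$, the statistic $\cU_n=\sum_ih(Z_i)$ is a sum of independent centered variables. Applying~\eqref{eq:sum} conditionally and then taking the $L^p$ norm in $Z'$ gives
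\begin{equation}\label{eq:split}
\|\cU_n\|_p\le\fC\sqrt p\,\big\|\,|h|_2\big\|_p+\fC\|N(h)\|_p.
\end{equation}

\medskip\noindent\emph{Controlling $|h|_2$.} Apply Lemma~\ref{lem:hilbert} to the centered vectors $V_j:=f(\cdot,Z_j')$ in $L^2(\mu)$.\footnote{They lie in a separable subspace, since $f$ is $\mathcal A\otimes\mathcal A$-measurable for some countably generated $\sigma$-field $\mathcal A$.} Since $|V_j|_2=t(Z_j')$, inequality~\eqref{eq:square} bounds the first term in that lemma by $\fC(\Lambda_{1/2}+N(t))$. For the second term, fix $u$ with $|u|_2\le1$ and write
\[
\langle u,h\rangle=\sum_jg_u(Z_j'),\qquad g_u(y):=\int u(x)f(x,y)\,\mu(dx).
\]
The summands are centered. We have $|g_u|_2\le\Lambda_1$ by the definition of $\Lambda_1$, and $|g_u(y)|\le t(y)$ by Cauchy--Schwarz. So~\eqref{eq:sum} gives $\|\langle u,h\rangle\|_p\le\fC(\sqrt p\,\Lambda_1+N(t))$, and therefore
\begin{equation}\label{eq:first}
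\big\|\,|h|_2\big\|_p\le\fC\big(\Lambda_{1/2}+\sqrt p\,\Lambda_1+N(t)\big).
\end{equation}

\medskip\noindent\emph{Controlling $N(h)$.} For fixed $x$, inequality~\eqref{eq:sum} with $g=f(x,\cdot)$ gives
\[
H(x):=\|h(x)\|_p\le\fC\big(\sqrt p\,s(x)+R(x)\big).
\]
For $k\le p$, Minkowski's inequality in $L^{p/k}$ gives
\[
\big\|\,|h|_k\big\|_p^k=\Big\|\int|h(x)|^k\mu(dx)\Big\|_{p/k}\le\int H(x)^k\mu(dx)=|H|_k^k.
\]
Now $N(h)^p$ is a maximum of at most $p$ multiples of terms $|h|_k^p$. Bounding the maximum by the sum yields $\E[N(h)^p]\le pN(H)^p$. Since $p^{1/p}\le2$,
\begin{equation}\label{eq:second}
\|N(h)\|_p\le2N(H)\le\fC\big(\sqrt p\,N(s)+N(R)\big).
\end{equation}
Together, \eqref{eq:split}--\eqref{eq:second} show that
\begin{equation}\label{eq:master}
\|\cU_n\|_p\le\fC\big(\sqrt p\,\Lambda_{1/2}+p\,\Lambda_1+\sqrt p\,N(s)+\sqrt p\,N(t)+N(R)\big).
\end{equation}

\medskip\noindent\emph{Inserting the tail assumption.} The inequality $z^k\le(k/\alpha)^{k/\alpha}\exp(z^\alpha)$ for $z\ge0$ shows that $\|W\|_k\le\fC_\alpha k^{1/\alpha}\|W\|_{\psi_\alpha}$. For $k\ge\ell$ we have $n^{1/k}\le2$, and hence
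\begin{equation}\label{eq:orlicz}
|g|_k\le\fC_\alpha k^{1/\alpha}\max_i\|g(Z_i)\|_{\psi_\alpha}\qquad(k\ge\ell).
\end{equation}
The same holds with $\beta$ in place of $\alpha$. Recall also that $\|f(x,Z_j)\|_{\psi_\beta}\le K_GF(x)$ by~\ref{A1}.

Suppose first that $p\ge\ell$, so that $r=\ell$. Since $pk^{1/\alpha-1}\le\max\{p,p^{1/\alpha}\}$ for $1\le k\le p$, inequality~\eqref{eq:orlicz} gives $N(g)\le\fC_\alpha a_p\max_i\|g(Z_i)\|_{\psi_\alpha}$, and likewise for $\beta$ and $b_p$. Thus
\[
N(s)\le\fC_\alpha a_p\Lambda_\alpha,\quad N(t)\le\fC_\beta b_p\Lambda_\beta,\quad R\le\fC_\beta b_pK_GF,\quad N(R)\le\fC_{\alpha,\beta}\,a_pb_pK_FK_G.
\]
Substitution in~\eqref{eq:master} gives the bound~\eqref{eq:main}.

Suppose now that $p<\ell$, so that $r=p$. The last three terms in~\eqref{eq:master} are $p^{3/2}|s|_p$, $p^{3/2}|t|_p$ and $p^2|f|_p$, where norms of $f$ refer to $\mu\otimes\mu$. On any measure space,
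\begin{equation}\label{eq:interp}
|g|_p\le5\max\{p^{-2}|g|_2,\ |g|_\ell\}.
\end{equation}
Indeed, scale $g$ so that the maximum is $1$, and integrate $|g|^p\le|g|^2+|g|^\ell$ to get $|g|_p^p\le p^4+1\le5^p$. Each of $s,t,f$ has $L^2$ norm $\Lambda_{1/2}$. By~\eqref{eq:orlicz}, used once in each variable in the case of $f$,
\[
|s|_\ell\le\fC_\alpha\ell^{1/\alpha}\Lambda_\alpha,\qquad|t|_\ell\le\fC_\beta\ell^{1/\beta}\Lambda_\beta,\qquad|f|_\ell\le\fC_{\alpha,\beta}\,\ell^{1/\alpha+1/\beta}K_FK_G.
\]
Since $p\ell^{1/\alpha}\le\fC_\alpha a_p$ and $p\ell^{1/\beta}\le\fC_\beta b_p$, applying~\eqref{eq:interp} to $s,t,f$ in~\eqref{eq:master} again gives~\eqref{eq:main}.\qed

\subsection{Auxiliary Lemmas Used in Theorem~\ref{thm:main}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
For $i\ne j$, a quarter of the subsets $I$ of $\{1,\ldots,n\}$ contain $i$ but not $j$. Hence
\[
\sum_{i\ne j}\kappa_{i,j}(Z_i,Z_j)=\frac4{2^n}\sum_I\ \sum_{i\in I,\,j\notin I}\kappa_{i,j}(Z_i,Z_j).
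\]
For fixed $I$, the inner sum has the same law as $\sum_{i\in I,\,j\notin I}\kappa_{i,j}(Z_i,Z_j')$. This is the conditional expectation of $\sum_{i,j}\kappa_{i,j}(Z_i,Z_j')$ given $(Z_i)_{i\in I}$ and $(Z_j')_{j\notin I}$, because every other term has an argument that is integrated out. The triangle inequality and Jensen's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hilbert}]
Write the claim as $A\le D+4B$, where $B$ is the supremum. Conditioning on $S'$ shows that $\|\langle S,S'\rangle\|_p\le BA$. Expand
\[
|S|_\HH^2=\sum_j|V_j|_\HH^2+\sum_{i\ne j}\langle V_i,V_j\rangle
\]
and take $L^{p/2}$ norms. Lemma~\ref{lem:dec}, with the inner product as kernel, gives
\[
A^2\le D^2+4\|\langle S,S'\rangle\|_{p/2}\le D^2+4BA.
\]
As $A$ is finite, it follows that $A\le D+4B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Let $m\ge1$ be an integer, let $\xi_1,\ldots,\xi_n\in L^m$ be independent, and put
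\[
T:=\sum_i\xi_i,\qquad M:=\max_{1\le k\le m}\frac mk\Big(\frac1m\sum_i|\E\xi_i^k|\Big)^{1/k}.
\]
For $\lambda>0$, the multinomial theorem and the inequalities $1+z\le e^z$ and $k^k\le e^kk!$ give
\[
\frac{\lambda^m|\E T^m|}{m!}\le\prod_i\Big(1+\sum_{k=1}^m\frac{\lambda^k|\E\xi_i^k|}{k!}\Big)\le\exp\Big(m\sum_{k=1}^m\Big(\frac{e\lambda M}m\Big)^k\Big).
\]
Take $\lambda=m/(2eM)$, or let $\lambda\to\infty$ if $M=0$. The right side is at most $e^m$, and $m!\le m^m$, so
\[
|\E T^m|^{1/m}\le2e^2M.
\]

For~\eqref{eq:sum}, use this with $\xi_i=g(Z_i)$ and $m=p$; the term $k=1$ vanishes. For~\eqref{eq:square}, use it with $\xi_i=g^2(Z_i)$ and $m=p/2$, take square roots, and rename $2k$ as $k$. With $\theta=1$ and $\theta=1/2$ respectively, the left sides of~\eqref{eq:sum} and~\eqref{eq:square} are then at most
\[
2e^2\max_{2\le k\le p}(p/k)^\theta\nu_k,\qquad\text{where }\nu_k:=p^{-1/k}|g|_k.
\]
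If $k>r$, then $(p/k)^\theta\nu_k\le(p/k)|g|_k\le N(g)$. If $2\le k\le r$, then $\nu_k\le\max\{\nu_2,\nu_r\}$ by H\"older's inequality, since $\nu_k$ is the norm of $g$ in $L^k(\mu/p)$. In this case
\[
(p/k)^\theta\nu_k\le p^\theta\nu_2+p\,\nu_r\le p^{\theta-1/2}|g|_2+N(g).
\]
Both inequalities follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structured}}\label{app:structured}

Let $\varepsilon_i,\varepsilon_j'$ be independent Rademacher variables, independent of everything else. We use the standard symmetrization inequality $\|\sum_i(\xi_i-\E\xi_i)\|_p\le2\|\sum_i\varepsilon_i\xi_i\|_p$ for independent $\xi_i\in L^p$, which follows from Jensen's inequality and the symmetry of $\xi_i-\xi_i'$. Apply Lemma~\ref{lem:dec}, and then symmetrize conditionally in each of the two samples:
\[
\|U_n^D\|_p\le4\Big\|\sum_{i\ne j}f_{i,j}^D(Z_i,Z_j')\Big\|_p\le16\Big\|\sum_{i\ne j}\varepsilon_i\phi(Z_i)w_{i,j}(X_i,X_j')\psi(Z_j')\varepsilon_j'\Big\|_p.
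\]
The last sum is a decoupled degenerate statistic in the variables $(Z_i,\varepsilon_i)$. Its kernels satisfy~\ref{A1} with $F_i=B_w|\phi|$, $G_j=|\psi|$ and $K_FK_G=B_wC_\phi C_\psi$. Directly from the definitions, its parameters satisfy
\[
\Lambda_{1/2}=\bar\Lambda_{1/2},\qquad(\log n)^{1/\alpha}\Lambda_\alpha\le\Lambda_{3/2}^{(\alpha)},\qquad(\log n)^{1/\beta}\Lambda_\beta\le\Lambda_{3/2}^{(\beta)}.
\]
For test functions $u_i$ in the definition of $\Lambda_1$, the conditional Cauchy--Schwarz inequality lets us write
\[
\E[u_i(Z_i,\varepsilon_i)\,\varepsilon_i\phi(Z_i)\mid X_i]=\bar u_i(X_i)\,\sigma_{i,\phi}(X_i),\qquad\text{with }\bar u_i^2(X_i)\le\E[u_i^2(Z_i,\varepsilon_i)\mid X_i].
\]
The same holds for $v_j$ and $\psi$, so $\Lambda_1\le\bar\Lambda_1$. The result now follows from the bound on $\|\cU_n\|_p$ in Theorem~\ref{thm:main}, together with $a_p\le\fC_\alpha p^{1/\alpha^*}(\log n)^{1/\alpha}$ and $b_p\le\fC_\beta p^{1/\beta^*}(\log n)^{1/\beta}$.\qed

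\end{document}
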